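\documentclass{elsarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mdframed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\z}{\zeta}
\newcommand{\de}{\partial}
\newcommand{\ev}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{frontmatter}
\title{Cactus decompositions by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

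\begin{abstract}(EN)
Bernardi and Taufer showed that the generalized eigenspaces of certain multiplication operators reveal the support of a minimal scheme apolar to a form, its local lengths and a cactus decomposition.
We give a short, self-contained proof of this theorem and of the resulting algorithm, whose stopping test we complete.
The only theorem we assume is that a finite-dimensional space splits into the generalized eigenspaces of an operator.

\medskip
\noindent(FR)
Bernardi et Taufer ont montr\'e que les sous-espaces caract\'eristiques de certains op\'erateurs de multiplication donnent le support d'un sch\'ema minimal apolaire \`a une forme, ses longueurs locales et une d\'ecomposition cactus.
Nous donnons une preuve courte et autonome de ce th\'eor\`eme et de l'algorithme qui en r\'esulte, dont nous compl\'etons le test d'arr\^et.
Le seul th\'eor\`eme admis est la d\'ecomposition d'un espace de dimension finie en sous-espaces caract\'eristiques.
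\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Writing a symmetric tensor as a short sum of simple terms is a basic problem in algebraic geometry and in its applications.
For a form $F$ of degree $d$, a \emph{Waring decomposition} uses powers $L_i^d$ of linear forms, and corresponds to a finite set of points apolar to $F$.
Non-reduced apolar schemes lead to the more general expressions
\begin{equation}\label{eq:intro}
F=\sum_{i=1}^s L_i^{d-k_i+1}N_i, \qquad \deg N_i=k_i-1,
\end{equation}
and the least length of an apolar scheme is the \emph{cactus rank}, or scheme length, of $F$ \cite{IK,BBM}.

\medskip

J.~Brachat, P.~Comon, B.~Mourrain and E.~Tsigaridas \cite{BCMT} compute Waring decompositions by extending the coefficients of $F$ to a linear functional $\Lambda$ whose Hankel operator has finite rank.
A.~Bernardi and D.~Taufer \cite{BT} carried this method over to tangential decompositions and then to arbitrary schemes.
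This last result is our subject.
It says that the common generalized eigenvectors of the multiplication operators attached to $\Lambda$ determine the points of the scheme, their multiplicities and a decomposition \eqref{eq:intro} \cite[Theorem 6.2, Corollaries 6.3 and 6.4]{BT}, and it leads to an algorithm for the cactus rank \cite[Algorithm 3]{BT}.

The proof in \cite{BT} starts from the primary decomposition of a zero-dimensional ideal, and takes from \cite{EM} the description of its inverse system and of the eigenvectors.
The expression \eqref{eq:intro} is deduced from the apolarity theory of fat points \cite{IK}.
The algorithm also uses Gr\"obner bases, the extension theorem of \cite{BCMT} and the comparison of ranks in \cite{BBM}.

The closest alternative, already pointed out in \cite{BT}, is Mourrain's multivariate Kronecker theorem \cite[Section 3]{Mu}, which also starts from the inverse systems of an Artinian algebra.
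Among later works, \cite{BR} treats local schemes through Macaulay's correspondence and quotes the extension and eigenvector theorems, \cite{BMT} reads the exponents in \eqref{eq:intro} from nilpotency indices in the setting of \cite{Mu}, and \cite{BJR} identifies the algorithm with a completion problem for multiplication tensors of Gorenstein algebras.

\subsection{Novel contribution}

We reverse the order of the argument.
Instead of decomposing an ideal and then recognizing its components as eigenspaces, we split the single vector $\Lambda$ along the generalized eigenspaces.
This makes all the results imported by \cite{BT} unnecessary.
\begin{itemize}
\item The existence and uniqueness of the generalized decomposition, the eigenvectors, their chains and the multiplicities all come from this one splitting (Theorem \ref{thm:main}). We use neither primary decomposition nor Macaulay duality.
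\item The decomposition \eqref{eq:intro} follows by differentiating the $d$-th power of a linear form. This replaces the apolarity of fat points, and gives $k_i$ and $N_i$ explicitly.
\item The algorithm is justified by comparing rows and columns of Hankel matrices (Theorem \ref{thm:alg}).
\end{itemize}

Theorem \ref{thm:main} contains the three statements of \cite{BT} quoted above, with no further hypothesis.
The algorithm needs one correction.
Its printed stopping test does not ensure that the functional it finds matches \emph{every} coefficient of $F$, so we add this requirement.
Example \ref{ex:needed} shows that the returned rank can otherwise be wrong.

The contribution is the shorter route; the individual devices are known.
Splitting an invariant space into generalized eigenspaces is the classical approach to exponential polynomials (cf.\ \cite{AK,Mulet}), and multiple roots are studied through multiplication matrices in \cite{MS}.
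The rule \eqref{eq:rule} is standard, and the local polynomials are also recovered from eigenspaces in \cite{Mu}.
Formula \eqref{eq:power} is the usual passage from functionals to additive decompositions (cf.\ \cite{BBM,BMT}), and \eqref{eq:ext} is the restriction of a multiplication tensor considered in \cite{BJR}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} sets the notation and proves two lemmas.
The main theorem is in Section \ref{sec:main}, followed by its Waring and tangential cases.
Section \ref{sec:alg} deals with the algorithm and ends with two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\K$ be an algebraically closed field of characteristic zero and let $R=\K[x_1,\dots,x_n]$.
We write $R_{\le d}$ for the polynomials of degree at most $d$.
The dual space $R^*$ is an $R$-module by $(q\star\varphi)(q')=\varphi(qq')$.

We use a second set of variables $y_0,\dots,y_n$ for the forms to be decomposed, and put $\y=(y_1,\dots,y_n)$ and $\de_j=\de/\de y_j$.
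For $p\in\K[\y]$, let $p(\delta)$ be the operator $p(\de/\de x_1,\dots,\de/\de x_n)$ on $R$.
If $\ev_\z$ denotes evaluation at $\z\in\K^n$, we abbreviate
\[
[p]_\z=\ev_\z\circ p(\delta)\in R^*.
\]

\begin{defn}
For $\Lambda\in R^*$, let $I_\Lambda$ be the kernel of the \emph{Hankel operator} $q\mapsto q\star\Lambda$, and let $\A_\Lambda=R/I_\Lambda$.
The \emph{rank} of $\Lambda$ is $\dim\A_\Lambda=\dim (R\star\Lambda)$.
\end{defn}

Every element of $R\star\Lambda$ vanishes on $I_\Lambda$.
When the rank is finite, comparing dimensions gives
\[
R\star\Lambda=\A_\Lambda^*.
\]
The \emph{multiplication operators} on this space are $M_{x_j}^t:\varphi\mapsto x_j\star\varphi$.

\begin{defn}
A \emph{generalized decomposition} of $\Lambda\in R^*$ is an expression
\begin{equation}\label{eq:gd}
\Lambda=\sum_{i=1}^s[p_i]_{\z_i}
\end{equation}
with distinct points $\z_i\in\K^n$ and non-zero $p_i\in\K[\y]$.
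The \emph{multiplicity} of $\z_i$ is the dimension of the span $D_i$ of the functionals $[\de^\alpha p_i]_{\z_i}$, $\alpha\in\N^n$.
\end{defn}

In \cite{BT} the sum of the multiplicities is also required to be minimal.
This is automatic, since \eqref{eq:gd} will turn out to be unique.

\subsection{Algebraic tools}

Let $T$ be a linear operator and $v\ne0$ a vector killed by a power of $T-\mu$.
The non-zero terms of the sequence $v,(T-\mu)v,(T-\mu)^2v,\dots$ form the \emph{chain} of the generalized eigenvector $v$, and their number is its \emph{rank}.
For $\z\in\K^n$ we set
\[
E_\z=\{\varphi\in R^* \mid (x_j-\z_j)^m\star\varphi=0 \text{ for all } j \text{ and all large } m\}.
\]

\begin{lemma}\label{lem:split}
Every finite-dimensional submodule $W\subseteq R^*$ satisfies
\[
W=\bigoplus_{\z\in\K^n}(W\cap E_\z).
\]
\end{lemma}
\begin{proof}
Split $W$ into the generalized eigenspaces of $x_1$.
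These are submodules, because the variables commute.
Split each of them with respect to $x_2$, and so on.
\end{proof}

\begin{lemma}\label{lem:local}
The map $p\mapsto[p]_\z$ is a linear bijection $\K[\y]\to E_\z$, and
\begin{equation}\label{eq:rule}
(x_j-\z_j)\star[p]_\z=[\de_jp]_\z .
\end{equation}
\end{lemma}
\begin{proof}
On the basis $\{(\x-\z)^\alpha\}_{\alpha\in\N^n}$ of $R$ we have
\begin{equation}\label{eq:taylor}
[p]_\z\big((\x-\z)^\alpha\big)=(\de^\alpha p)(0).
\end{equation}
Hence $p\mapsto[p]_\z$ is a bijection onto the functionals that vanish on all but finitely many basis elements.
These form $E_\z$, since $(x_j-\z_j)^m\star\varphi=0$ means that $\varphi$ vanishes on the basis elements with $\alpha_j\ge m$.
Both sides of \eqref{eq:rule} take the value $(\de^\alpha\de_jp)(0)$ on $(\x-\z)^\alpha$.
\end{proof}

\subsection{Apolarity}

Put $\binom d\alpha=\frac{d!}{\alpha!\,(d-|\alpha|)!}$.
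A form $F\in\K[y_0,\dots,y_n]$ of degree $d$ defines a functional $f^*\in R_{\le d}^*$ by
\[
F=\sum_{|\alpha|\le d}\binom d\alpha f^*(\x^\alpha)\,y_0^{d-|\alpha|}\y^\alpha .
\]
Let $\ell=y_0+x_1y_1+\dots+x_ny_n$, and let functionals act on the variables $x_j$ only.
By the multinomial theorem,
\begin{equation}\label{eq:ext}
\Lambda\in R^* \text{ extends } f^* \quad\iff\quad F=\Lambda(\ell^d).
\end{equation}

\begin{defn}[{\cite[Definition 6.1]{BT}}]
The \emph{cactus rank} of $F$ is the least rank of an extension $\Lambda\in R^*$ of $f^*$.
\end{defn}

It is finite: if we extend $f^*$ by zero on the monomials of degree greater than $d$, then all these monomials lie in $I_\Lambda$.

\begin{rmk}\label{rmk:scheme}
Here is the translation into the language of schemes.
A finite scheme $\operatorname{Spec}R/I$ is apolar to $F$, that is, $F$ lies in the span of its $d$-th Veronese image, when $f^*$ vanishes on $I\cap R_{\le d}$.
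Equivalently, some extension $\Lambda$ of $f^*$ vanishes on $I$, which means $I\subseteq I_\Lambda$.
So the shortest apolar schemes in $\K^n$ are the schemes $\operatorname{Spec}\A_\Lambda$ with $\Lambda$ an extension of least rank.
In general coordinates they are also shortest in $\mathbb{P}^n$, because a general hyperplane misses any given finite scheme.
Finally, the isomorphism $\A_\Lambda\cong R\star\Lambda$ turns Lemma \ref{lem:split} into a product decomposition of $\A_\Lambda$, with all the $x_j-\z_j$ nilpotent on the factor indexed by $\z$.
The length of the scheme at $\z$ is therefore $\dim(\A_\Lambda^*\cap E_\z)$.
\end{rmk}

\section{The cactus decomposition}\label{sec:main}

\subsection{Support, multiplicities and decomposition}

Let $V^j[\mu]$ be the generalized eigenspace of $M_{x_j}^t$ on $\A_\Lambda^*$ for the eigenvalue $\mu$, so that $\bigcap_jV^j[\z_j]=\A_\Lambda^*\cap E_\z$.
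Parts (i), (ii) and (iii) below contain Theorem 6.2, Corollary 6.3 and Corollary 6.4 of \cite{BT}, respectively.

\begin{thm}\label{thm:main}
A functional $\Lambda\in R^*$ has finite rank if and only if it has a generalized decomposition $\Lambda=\sum_{i=1}^s[p_i]_{\z_i}$.
This decomposition is unique up to order, and it has the following properties.
\begin{enumerate}
\item[(i)] Each non-zero $[\de^\alpha p_i]_{\z_i}$ lies in $\A_\Lambda^*$ and is a generalized eigenvector of every $M_{x_j}^t$, with eigenvalue $(\z_i)_j$.
Its chain consists of the non-zero terms $[\de_j^k\de^\alpha p_i]_{\z_i}$, $k\ge0$.

\item[(ii)] We have $\A_\Lambda^*=D_1\oplus\dots\oplus D_s$ and
\[
D_i=\bigcap_{j=1}^nV^j[(\z_i)_j].
\]
In particular, the multiplicity of $\z_i$ is the dimension of this intersection.
Up to scalars, the common eigenvectors of the $M_{x_j}^t$ are $\ev_{\z_1},\dots,\ev_{\z_s}$.

\item[(iii)] Suppose that $\Lambda$ extends $f^*$.
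Let $L_i=y_0+\sum_j(\z_i)_jy_j$ and $k_i=\deg p_i+1$, and let $p_{i,k}$ be the homogeneous part of degree $k$ of $p_i$.
Then the generalized eigenvectors in $D_i$ have rank at most $k_i$, and
\[
F=\sum_{i=1}^sL_i^{d-k_i+1}N_i,
\qquad
N_i=\sum_{k=0}^{\min(d,\,k_i-1)}\frac{d!}{(d-k)!}\,L_i^{k_i-1-k}\,p_{i,k}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $W=R\star\Lambda$.
If $W$ is finite-dimensional, split $\Lambda$ according to Lemma \ref{lem:split}.
By Lemma \ref{lem:local}, its non-zero components form a generalized decomposition.

Conversely, take any generalized decomposition of $\Lambda$.
By \eqref{eq:rule}, the finite-dimensional space $D_i\subseteq E_{\z_i}$ is the submodule generated by $[p_i]_{\z_i}$.
Hence $U=D_1+\dots+D_s$ contains $W$, and $\Lambda$ has finite rank.
Now Lemma \ref{lem:split} applies to both $W$ and $U$.
Since $\Lambda$ splits in only one way in $U$, the given terms $[p_i]_{\z_i}$ are its non-zero components in $W$.
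This proves uniqueness, and shows that $D_i\subseteq W\cap E_{\z_i}$.
Therefore
\[
\bigoplus_\z(W\cap E_\z)=W\subseteq D_1+\dots+D_s
\]
forces $W\cap E_{\z_i}=D_i$ for every $i$, and $W\cap E_\z=0$ at all other points.

Part (i) now follows by iterating \eqref{eq:rule}.
For (ii) it remains to find the common eigenvectors.
Each lies in some $D_i$, and by \eqref{eq:rule} a non-zero $[p]_{\z_i}$ is a common eigenvector exactly when $p$ is constant.
Moreover $\ev_{\z_i}\in D_i$, since some derivative of $p_i$ is a non-zero constant.

As for (iii), the bound on the ranks holds because $\de_j^{k_i}$ kills $p_i$ and its derivatives.
By the chain rule, $p_{i,k}(\delta)\,\ell^d=\frac{d!}{(d-k)!}\,p_{i,k}\,\ell^{d-k}$ for $k\le d$, while $p_{i,k}(\delta)\,\ell^d=0$ for $k>d$.
Setting $\x=\z_i$ gives
\begin{equation}\label{eq:power}
[p_i]_{\z_i}(\ell^d)=\sum_{k=0}^{d}\frac{d!}{(d-k)!}\,L_i^{d-k}p_{i,k}=L_i^{d-k_i+1}N_i .
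\end{equation}
By \eqref{eq:ext}, these forms add up to $F$.
\end{proof}

When $\Lambda$ is an extension of least rank, we call the expression in (iii) a \emph{cactus decomposition} of $F$.
The case $k_i>d+1$ is allowed: by \eqref{eq:power} the $i$-th summand is still a polynomial, although it no longer determines $p_i$ (cf.\ \cite{BOT,BR}).

\subsection{The Waring and tangential cases}\label{sec:special}

The eigenvector criteria for the other two decompositions of \cite{BT} are the cases $\deg p_i=0$ and $\deg p_i\le1$.

Let $\Lambda$ have rank $r$.
By (ii), there are $r$ pairwise non-proportional common eigenvectors if and only if all the multiplicities are $1$, that is, if and only if every $p_i$ is a constant $c_i$.
Then (iii) reads $F=\sum_{i=1}^r c_iL_i^d$.

Next, let $L=y_0+\sum_j\z_jy_j$, $G=y_0+\sum_jg_jy_j$ and $\Gamma=[1+\frac1d(G-L)]_\z$.
Formulas \eqref{eq:power} and \eqref{eq:rule} give
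\[
\Gamma(\ell^d)=L^{d-1}G, \qquad (x_j-\z_j)\star\Gamma=\frac{g_j-\z_j}{d}\,\ev_\z .
\]
Thus the functional $\Gamma$ representing $L^{d-1}G$ is an eigenvector for $x_j$ if $g_j=\z_j$, and otherwise has a chain of length two ending in a multiple of $\ev_\z$ (cf.\ \cite[Proposition 5.1 and Theorem 5.2]{BT}).

\section{Cactus rank algorithm}\label{sec:alg}

From now on $d\ge2$ and the variables are \emph{essential}, meaning that no linear change of coordinates removes a variable from $F$.
Equivalently, $\de_0F,\dots,\de_nF$ are linearly independent.

\subsection{Choice of the basis}

\begin{defn}
A \emph{staircase} is a finite non-empty set of monomials of $R$ that is closed under taking divisors.
It is \emph{complete} if it contains $x_1,\dots,x_n$.
\end{defn}

We select monomials greedily, as in \cite{FGLM}.
The argument for completeness is that of \cite[Theorem 3.9]{BT}.

\begin{lemma}\label{lem:stair}
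If $\Lambda$ is an extension of $f^*$ of finite rank, then some complete staircase $B$ is a basis of $\A_\Lambda$.
\end{lemma}
\begin{proof}
List the monomials in a graded monomial order, and keep those that are not linear combinations of earlier ones in $\A_\Lambda$.
This gives a basis $B$.
If a monomial $m$ is discarded, multiplying its relation by $x_j$ shows that $x_jm$ is discarded too, so $B$ is closed under taking divisors.
If $q=c_0+\sum_{j\ge1}c_jx_j$ lies in $I_\Lambda$, then \eqref{eq:ext} gives
\[
\sum_{j=0}^nc_j\de_jF=d\,\Lambda(q\,\ell^{d-1})=0,
\]
so $q=0$.
Hence the first $n+1$ monomials $1,x_1,\dots,x_n$ are all kept.
\end{proof}

\begin{rmk}
A staircase of size $r$ has degree less than $r$, which is within the bound used in \cite[Algorithm 3]{BT}.
If $\Lambda=\sum c_i\ev_{\z_i}$ comes from a shortest sum of powers $F=\sum c_iL_i^d$, then the forms $L_i^d=\ev_{\z_i}(\ell^d)$ are independent.
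No non-zero element of $\A_\Lambda^*$ then vanishes on $R_{\le d}$, so $R_{\le d}$ spans $\A_\Lambda$ and the greedy basis lies in $R_{\le d}$.
This is the bound used in \cite{BT} for the Waring case.
\end{rmk}

\subsection{Commuting matrices}

For a staircase $B$ and any $\sigma\in R^*$, consider the \emph{Hankel matrices}
\[
\HH=\big(\sigma(bb')\big)_{b,b'\in B},\qquad \HH_j=\big(\sigma(x_jbb')\big)_{b,b'\in B}.
\]
When $\HH$ is invertible, put $T_j=\HH_j\HH^{-1}$.
Let $(e_b)_{b\in B}$ be the standard basis of $\K^B$, and let $e$ be its element indexed by the monomial $1$.

The next statement is the extension theorem of \cite{BCMT}.
The idea of defining the extension by evaluating polynomials at commuting matrices is taken from \cite{LM}.

\begin{prop}\label{prop:comm}
The following are equivalent.
\begin{enumerate}
\item[(a)] The matrix $\HH$ is invertible and $T_1,\dots,T_n$ commute.
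\item[(b)] There is $\Lambda\in R^*$ with the same matrices $\HH,\HH_1,\dots,\HH_n$ as $\sigma$, such that $B$ is a basis of $\A_\Lambda$.
\end{enumerate}
In this case $\varphi\mapsto v_\varphi=(\varphi(b))_{b\in B}$ identifies $\A_\Lambda^*$ with $\K^B$ and $M_{x_j}^t$ with $T_j$. Moreover,
\begin{equation}\label{eq:real}
v_\Lambda=\HH e,\qquad \varphi(q)=e^t\,q(T)\,v_\varphi \quad\text{for all } \varphi\in\A_\Lambda^*,\ q\in R .
\end{equation}
\end{prop}
\begin{proof}
Assume (b).
Since $B$ is a basis of $\A_\Lambda$, the map $\varphi\mapsto v_\varphi$ is bijective.
It sends the basis $(b\star\Lambda)_{b\in B}$ to the columns $\HH e_b$, and it sends $x_j\star(b\star\Lambda)$ to $\HH_je_b$.
So $\HH$ is invertible and $T_j$ is the matrix of $M_{x_j}^t$.
This gives (a), and also \eqref{eq:real} because $\varphi(q)=(q\star\varphi)(1)$.

Assume (a), and define $\Lambda(q)=e^tq(T)\HH e$.
If $b$ and $x_jb$ lie in $B$, then row $b$ of $\HH_j$ is row $x_jb$ of $\HH$, and likewise for columns.
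In other words $e_b^tT_j=e_{x_jb}^t$ and $T_j\HH e_b=\HH e_{x_jb}$.
By induction on the degree, $e^tb(T)=e_b^t$ and $b(T)\HH e=\HH e_b$ for all $b\in B$. Hence
\[
\Lambda(b\,q\,b')=e_b^t\,q(T)\,\HH e_{b'}\qquad (b,b'\in B,\ q\in R).
\]
Taking $q=1$ and $q=x_j$ shows that $\Lambda$ has the matrices $\HH$ and $\HH_j$.
As $\HH$ is invertible, $B$ is independent in $\A_\Lambda$.
Finally, $I_\Lambda$ contains the kernel of the map $R\to\K^B$, $q\mapsto q(T)\HH e$, so $\dim\A_\Lambda\le|B|$.
\end{proof}

\subsection{The algorithm}

Given parameters $\hh=(h_\alpha)_{|\alpha|>d}$, we take as $\sigma$ the extension of $f^*$ with $\sigma(\x^\alpha)=h_\alpha$ for $|\alpha|>d$.
For each $B$, only finitely many parameters occur in $\HH$ and in the $\HH_j$.
We also need the numerical matrix
\[
\HH^\square_{f^*}=\big(f^*(\x^{\alpha+\beta})\big)_{|\alpha|\le\lceil d/2\rceil,\ |\beta|\le\lfloor d/2\rfloor}.
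\]
What follows is \cite[Algorithm 3]{BT}, with condition (C3) added and with a formula in place of the final linear systems.

\medskip
\begin{mdframed}
\begin{alg}[Cactus rank and decomposition]\label{alg:cactus}\end{alg}
\noindent\textbf{Input:} A form $F$ of degree $d\ge2$, in general essential variables.\\
\textbf{Output:} The cactus rank of $F$, the support and local lengths of a minimal apolar scheme, and a cactus decomposition.
\begin{enumerate}
\item Start from $r=\rk\HH^\square_{f^*}$.
\item\label{step:loop} For each complete staircase $B$ of size $r$, look for $\hh$ such that
\begin{itemize}
\item[(C1)] $\det\HH\ne0$,
\item[(C2)] the matrices $T_j=\HH_j\HH^{-1}$ commute,
\item[(C3)] $F=e^t(y_0+y_1T_1+\dots+y_nT_n)^d\,\HH e$.
\end{itemize}
If no pair $(B,\hh)$ works, increase $r$ by one and repeat this step.
\item Scale the common eigenvectors $v_1,\dots,v_s$ of the $T_j$ so that $e^tv_i=1$.
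Let $\z_i$ consist of the entries of $v_i$ indexed by $x_1,\dots,x_n$, and let $W_i=\bigcap_j\ker(T_j-(\z_i)_j)^r$.
\item Write $\HH e=w_1+\dots+w_s$ with $w_i\in W_i$.
Put $L_i=y_0+\sum_j(\z_i)_jy_j$ and $S_i=\sum_jy_j(T_j-(\z_i)_j)$.
Return $r$, the points $\z_i$, the lengths $\dim W_i$ and
\[
F=\sum_{i=1}^s\sum_{k=0}^d\binom dk L_i^{d-k}\,e^tS_i^kw_i .
\]
\end{enumerate}
\end{mdframed}
\medskip

\begin{thm}\label{thm:alg}
Algorithm \ref{alg:cactus} terminates and its output is correct.
\end{thm}
\begin{proof}
If $(B,\hh)$ satisfies (C1) and (C2), Proposition \ref{prop:comm} gives a functional $\Lambda$ of rank $r$.
By \eqref{eq:real} the right-hand side of (C3) is $\Lambda(\ell^d)$, so (C3) says that $\Lambda$ extends $f^*$.
Conversely, if $\Lambda$ is an extension of rank $r$, then the staircase of Lemma \ref{lem:stair} and the values $h_\alpha=\Lambda(\x^\alpha)$ satisfy all three conditions, by the same proposition.
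Every extension has rank at least $\rk\HH^\square_{f^*}$, since $\HH^\square_{f^*}$ is a submatrix of the matrix $(\Lambda(\x^{\alpha+\beta}))$ of its Hankel operator.
So Step \ref{step:loop} stops exactly at the cactus rank, with an extension $\Lambda$ of least rank.

By Proposition \ref{prop:comm} and Theorem \ref{thm:main}, the objects $v_i$, $W_i$ and $w_i$ correspond to $\ev_{\z_i}$, $D_i$ and $[p_i]_{\z_i}$.
The support and the lengths are then correct by Remark \ref{rmk:scheme}.
By \eqref{eq:real} and \eqref{eq:taylor},
\[
e^tS_i^kw_i=[p_i]_{\z_i}\big((\ell-L_i)^k\big)=k!\,p_{i,k},
\]
so the returned expression is that of Theorem \ref{thm:main}(iii).
\end{proof}

\begin{rmk}
The last step of \cite[Algorithm 3]{BT} raises the $k_i$, starting from the largest rank of a vector of $D_i$, until \eqref{eq:intro} can be solved for the $N_i$.
Theorem \ref{thm:main}(iii) justifies that step too, since it exhibits a solution with $k_i=\deg p_i+1$.

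Condition (C3) follows from (C1) and (C2) whenever every monomial of degree at most $d$ has the form $bb'$ or $x_jbb'$ with $b,b'\in B$, because $\Lambda$ and $\sigma$ agree on such monomials.
\end{rmk}

\subsection{Some examples}

The proofs above do not depend on these examples.
The first shows why the chains may be shorter than $k_i$, and the second shows that (C3) cannot be omitted.

\begin{exmp}
Let $L=y_0+y_1+y_2$. The quartic of \cite[Example 6.9]{BT} is
\[
F=L^2(y_0+y_1)(y_0+y_2)=L^4-L^3(y_1+y_2)+L^2y_1y_2 .
\]
By \eqref{eq:power}, the functional $[p]_{(1,1)}$ with $p=1-\frac14(y_1+y_2)+\frac1{12}y_1y_2$ extends $f^*$.
The derivatives of $p$ span $\langle1,y_1,y_2,y_1y_2\rangle$, so the multiplicity is $4$.
Every chain has at most two terms, because $p$ has degree one in each variable, whereas $k_1=\deg p+1=3$.
\end{exmp}

\begin{exmp}\label{ex:needed}
Let $F$ be a general ternary form of degree $18$.
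The $55\times55$ matrix $\HH^\square_{f^*}$ is invertible, as it is for a sum of $55$ general powers, so the search starts from $r=55$.
Consider the complete staircase
\[
B=\{1,\ x_2,\ x_1,\ x_1^2,\ \dots,\ x_1^{53}\}.
\]
The monomials of degree at most $18$ that occur in $\HH,\HH_1,\HH_2$ are the $x_1^ax_2^c$ with $c\le2$ and $a+c\le18$, together with $x_2^3$.
They form a set $P$ of size $19+18+17+1=55$.

Fix points $\z_1,\dots,\z_{55}$, independently of $F$, for which both evaluation matrices $(m(\z_i))_{i,\,m\in P}$ and $V=(b(\z_i))_{i,\,b\in B}$ are invertible.
General points have this property.
There are unique scalars $c_i$ such that $\Lambda=\sum c_i\ev_{\z_i}$ agrees with $f^*$ on $P$.
Each $c_i$ is a non-zero linear function of $F$, so none vanishes for general $F$.
With $h_\alpha=\Lambda(\x^\alpha)$ we get
\[
\HH=V^t\diag(c_i)\,V,\qquad \HH_j=V^t\diag\big(c_i(\z_i)_j\big)\,V .
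\]
Thus $\HH$ is invertible and the matrices $T_j=V^t\diag((\z_i)_j)(V^t)^{-1}$ commute.
A test made only of (C1) and (C2) therefore stops at $r=55$.
Solving \eqref{eq:intro} afterwards does not reject this value, since there is always a solution with $k_1=d+1$.

However, the Hilbert scheme of $r$ points in $\mathbb{P}^2$ has dimension $2r$ \cite{Fo}, and the forms apolar to a given scheme of length $r$ make up a vector space of dimension at most $r$.
So the forms of cactus rank $r$ lie in a set of dimension at most $3r$.
The space of ternary forms of degree $18$ has dimension $190$, hence $F$ has cactus rank at least $64$.
\end{exmp}

\section{Conclusions and further work}

Once an extension of least rank is known, both the proof and the computation of the cactus decomposition are linear algebra.
The expensive part of the algorithm is still the search for $B$ and $\hh$, which requires solving polynomial systems and which our argument does not speed up.
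Smaller families of staircases are proposed in \cite{BJR}.
Whether monomials of degree at most $d$ always suffice is a question on the regularity of minimal apolar schemes, raised in \cite{BT} and studied in \cite{BOT}; we do not address it.

\end{document}
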